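\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\lp}{\mathcal{U}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\self}{\mathfrak{u}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[A KdV-type equation with $L^1$ data]{Self-similar asymptotics for a higher-order \\ KdV-type equation with $L^1$ initial data}
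\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35B40, 35C06}
\keywords{higher-order KdV-type equation, measure data, dispersive decay, self-similar solution}

\begin{document}

\begin{abstract}
We study the equation
\[
\dt u + \frac1m |\dx|^{m-1}\dx u = \dx(u^m), \qquad m \ge 4,
\]
whose nonlinearity is critical for the long-time behavior.
We prove that every small datum in $L^1(\R)$, and more generally every small finite measure, generates a global solution which decays at the linear rate and converges to the self-similar solution of the same mass.
Neither a weight nor any regularity is assumed.
For data with algebraic tails we obtain the optimal rate of convergence.
For $u_0, xu_0 \in L^2(\R)$ we also sharpen Okamoto's asymptotic formulas in the decaying, self-similar, and oscillatory regions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of real-valued solutions to
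\begin{equation} \label{eq}
\dt u + \frac1m |\dx|^{m-1}\dx u = \dx (u^m), \qquad u(0)=u_0,
\end{equation}
where $m \ge 4$ is an integer.
The equation is invariant under
\begin{equation} \label{scaling}
u(t,x) \mapsto u_\lambda(t,x) := \lambda u(\lambda^m t, \lambda x), \qquad \lambda>0.
\end{equation}
This scaling preserves the mass and the $L^1$ norm of the datum.
Self-similar solutions thus decay like $t^{-1/m}$, as linear solutions do, and the nonlinear term cannot be neglected for large times.

For sufficiently high powers in place of $u^m$, scattering of small solutions goes back to Sidi, Sulem, and Sulem \cite{SSS86} and to Kenig, Ponce, and Vega \cite{KPV91}.
The case $m=3$ is the modified Korteweg--de Vries (KdV) equation, whose asymptotics were obtained in \cite{DZ93, HN99, GPR16, HG16, CCV}.
Hayashi and Naumkin \cite{HN15a, HN15b} studied related fourth-order Schr\"odinger equations.

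The closest earlier work is that of Okamoto \cite{Oka}, who treated \eqref{eq} for all $m \ge 4$ by testing with wave packets.
Write $\|f\|_{\Sigma^s} := \|f\|_{H^s} + \|xf\|_{L^2}$.
For $\|u_0\|_{\Sigma^{(m-1)/(2m)}} \le \eps \ll 1$, he proved linear pointwise decay and described the solution in three regions.
In particular, he found a self-similar solution $\self$ such that
\begin{equation} \label{okarate}
|u(t,x) - \self(t,x)| \lesssim \eps t^{-\frac1m - (m-\frac32)\rho}
\quad \text{for } t^{-\frac1m}|x| \lesssim t^{(m-1)\rho},
\quad \rho := \tfrac1m \big( \tfrac1{2m} - \eps \big).
\end{equation}
Wang \cite{Wan} later treated $m=5$ by the method of \cite{GPR16}, and Lee \cite{Lee} obtained decay on long finite time intervals for lower powers.
These results for the higher-order equation rest on a weighted $L^2$ assumption on the datum.

For other KdV-type equations, small self-similar solutions were constructed in \cite{MR03, MVW, CPS}.
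Dispersive decay without weights is known for generalized KdV equations with higher powers, for data in the intersection of $L^1$ with a Sobolev space; see Kowalski and Shan \cite{KS} and the references there.
We are not aware of an unweighted decay or asymptotic result for \eqref{eq}.

The linear equation indicates what to expect.
Let $\lp(t) := e^{-\frac tm |\dx|^{m-1}\dx}$.
If $u_0 \in L^1(\R)$ has mass $M$, then
\[
\|\lp(t)u_0\|_{L^\infty} \lesssim t^{-\frac1m}\|u_0\|_{L^1}, \qquad
\lim_{t\to\infty} t^{\frac1m} \|\lp(t)u_0 - M\lp(t)\delta_0\|_{L^\infty} = 0,
\]
where $\delta_0$ is the Dirac measure at the origin.
We prove the nonlinear counterparts of both facts, assuming only that $\|u_0\|_{L^1}$ is small.

\subsection{Main result}

Let $P_N$, $N \in 2^{\Z}$, be the Littlewood--Paley projections, and let $\B$ be the space of real $f \in H^{-1}(\R)$ with
\[
\|f\|_{\B} := \sup_{N} \|P_N f\|_{L^1} < \infty .
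\]
This is the scaling-critical Besov space $\dot B^0_{1,\infty}(\R)$.
It contains $L^1(\R)$ and all finite measures, and $\|f\|_\B \lesssim |f|(\R)$.
By the symmetry $u(t,x) \mapsto u(-t,-x)$, we only discuss $t \ge 0$.

\begin{thm} \label{thm1}
Let $m \ge 4$.
There is $\eps_0>0$ such that, whenever $\|u_0\|_\B \le \eps \le \eps_0$, the problem \eqref{eq} has a solution $u \in C([0,\infty);H^{-1})$, unique in a ball of the space $Z$ of \S\ref{S:multi}, with the following properties.
\begin{enumerate}
\item[(i)] If $\alpha \ge 0$, $2<q \le \infty$, and $\alpha + \frac{m-1}{q} < \frac{m-2}{2}$, then
\[
\big\| |\dx|^\alpha u(t) \big\|_{L^q} \lesssim_{\alpha,q} \eps\, t^{-\frac1m (1+\alpha-\frac1q)} \qquad \text{for all } t>0.
\]
\item[(ii)] As $t \to \infty$, $\lp(-t)u(t)$ converges in $H^{-1}$. It converges in $L^2$ if $u_0 \in L^2$.
\item[(iii)] Let $u_0$ be a finite measure of mass $M$, and let $\self$ be the solution with datum $M\delta_0$.
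Then $\self(t,x) = t^{-\frac1m} Q(t^{-\frac1m}x)$, where
\begin{equation} \label{ode}
|\partial_y|^{m-1} Q - yQ - mQ^m = 0,
\end{equation}
and for $\frac{2(m-1)}{m-2} < q \le \infty$,
\[
\lim_{t\to\infty} t^{\frac1m(1-\frac1q)} \|u(t)-\self(t)\|_{L^q(\R)} = 0.
\]
\item[(iv)] Suppose moreover that $K_\sigma := \sup_{R>0} R^\sigma |u_0|(\{|x|>R\})$ is finite for some $0<\sigma<1$.
If $\eps \le \eps_\sigma$, where $\eps_\sigma>0$ depends only on $m$ and $\sigma$, then
\[
\|u(t)-\self(t)\|_{L^\infty(\R)} \lesssim_\sigma K_\sigma\, t^{-\frac{1+\sigma}{m}} \qquad \text{for all } t>0.
\]
\end{enumerate}
\end{thm}

The solution is the limit of the classical solutions with mollified data (Remark \ref{rmk:classical}), so it does not depend on our choice of $Z$.

Our second theorem concerns the weighted data of \cite{Oka}.
Fix $t \ge 1$ and put $y := t^{-1/m}x$.
We measure errors in the regions $y \le 1$ and $y \ge 1$, and in frequency, by
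\begin{align*}
\|v\|_{-} &:= t^{\frac1m} \big\| \lr{y}^{\frac{2m-3}{2(m-1)}} v \big\|_{L^\infty(y \le 1)} + t^{\frac1{2m}} \| \lr{y} v \|_{L^2_x(y \le 1)}, \\
\|v\|_{+} &:= t^{\frac1m} \big\| y^{\frac{3(m-2)}{4(m-1)}} v \big\|_{L^\infty(y \ge 1)} + t^{\frac1{2m}} \big\| y^{\frac{m-2}{2(m-1)}} v \big\|_{L^2_x(y \ge 1)}, \\
\|h\|_{\wedge} &:= \big\| \lr{t^{\frac1m}\xi}^{\frac{m-3}{2}} h \big\|_{L^\infty(\R_+)} + t^{\frac1{2m}} \big\| \lr{t^{\frac1m}\xi}^{m-3} h \big\|_{L^2(\R_+)} .
\end{align*}
For a function $h$ on $\R_+$ and $x>0$, we set
\[
\osc[h](t,x) := \frac{2}{\sqrt{m-1}}\, t^{-\frac1m} y^{-\frac{m-2}{2(m-1)}} \Re \Big\{ h\big( (x/t)^{\frac1{m-1}} \big) e^{i\phi(y)} \Big\},
\]
where $\phi(y) := \frac{m-1}{m} y^{\frac m{m-1}} - \frac\pi4$.
Finally, $\J := \lp(t)x\lp(-t) = x - t|\dx|^{m-1}$.

\begin{thm} \label{thm2}
Let $m \ge 4$, $\|u_0\|_\B \le \eps_0$, and $u_0 \in \Sigma^0$.
Put $E := \|u_0\|_{\Sigma^0} + \|u_0\|_{\Sigma^0}^m$, which may be large.
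Then, for $t \ge 1$ and $k=0,\dots,m-2$,
\begin{equation} \label{ptwise}
|\dx^k u(t,x)| \lesssim E\, t^{-\frac{k+1}m} \lr{y}^{\frac k{m-1} - \frac{m-2}{2(m-1)}},
\end{equation}
and the difference $w := u-\self$ satisfies
\begin{equation} \label{global}
\|\J w(t)\|_{L^2} + t^{\frac3{2m}} \|w(t)\|_{L^\infty} + t^{\frac1m} \big\| \lr{y}^{-\frac1{m-1}} w(t) \big\|_{L^2_x} \lesssim E .
\end{equation}
Moreover, there is $W$ with $\|W\|_{H^1(\R_+)} \lesssim E$ such that $A := W(0+)$ depends only on $M$, $A = M/\sqrt{2\pi} + O(|M|^m)$, and
\begin{align}
\|w\|_- + \big\| w - \osc[W-A] \big\|_+ + \big\| \wh w - (W-A)e^{-\frac im t\xi^m} \big\|_\wedge &\lesssim E\, t^{-\frac1{2m}}, \label{expw} \\
\|\self\|_- + \big\| \self - \osc[A] \big\|_+ + \big\| \wh{\self} - Ae^{-\frac im t\xi^m} \big\|_\wedge &\lesssim |M|. \label{expself}
\end{align}
\end{thm}

\begin{rmk}
Since $\|u_0\|_\B \lesssim \|u_0\|_{\Sigma^0}$, both theorems apply to the data of \cite[Theorem 1.1]{Oka}.
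Adding \eqref{expw} and \eqref{expself} gives the estimates of that theorem in the decaying, oscillatory, and frequency regions, up to a misprint there in the sign of the phase $t\xi^m/m$.
By \eqref{expw}, these errors gain a factor $t^{-1/(2m)}$ once the contribution of $\self$ is removed.
The bound \eqref{global} improves the exponent in \eqref{okarate} to $-\frac3{2m}$ and holds on the whole line.
It also improves the $L^2$ rate $t^{-\frac1{2m}-(m-1)\rho}$ of \cite{Oka} in the self-similar region to $t^{-\frac1m+\rho}$.
\end{rmk}

\begin{rmk}
In Appendix \ref{A:opt} we show that the exponents $\frac{1+\sigma}m$ and $\frac3{2m}$ are optimal, and that Theorem \ref{thm1}(iv) is false for $\sigma>1$.
For $m=4$ it is false for $\sigma=1$ as well, because of a logarithmic correction.
We leave open the case $\sigma=1$, $m \ge 5$.
\end{rmk}

\subsection{Outline of the proof}

We construct $u$ by a single contraction on $[0,\infty)$, in a scale-invariant space which contains $\self$.
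The convergence to $\self$ then follows from a stability estimate.
This general scheme is due to Cazenave and Weissler \cite{CW98}.

The main step is in \S\ref{S:multi}.
For each $P_Nu$ we propagate two norms together: an $L^1_tL^2_x$ norm of the forcing term, and a pointwise-in-time $L^8_x$ decay norm.
The first gives access to a bilinear estimate, which recovers the derivative in high--low interactions.
We borrow this device from the theory of the quartic KdV equation \cite{Gru05, Tao07, KM12}.
The second supplies the time integrability needed when all frequencies are comparable.
Together they show that frequency $N_1$ acts on frequency $N \ll N_1$ with a gain of almost $N/N_1$.
In \S\ref{S:stab} we deduce that the smallness of $u_0-M\delta_0$ at low frequencies persists for all time.

For Theorem \ref{thm2} we use the scaling symmetry at the level of $\dot H^{-1}$, as in \cite{HN99, HG16, Oka}.
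In place of an energy estimate, which loses a power $t^\eps$, we compare $u_\lambda$ with $u$ through a Lipschitz bound that is uniform in time.
This bounds $\J(u-\self)$ in $L^2$.
The linear estimates of \S\ref{S:decay} turn the bound into asymptotic formulas, and \S\ref{S:proof} completes the proofs.

\subsection{Notation}

The Fourier transform $\F f = \wh f$ is unitary, $\lr{x} := (1+x^2)^{1/2}$, and $p'$ is the H\"older conjugate of $p$.
Implicit constants may depend on $m$.
We put
\[
\omega(\xi) := \tfrac1m |\xi|^{m-1}\xi, \qquad \Lc := \dt + \tfrac1m|\dx|^{m-1}\dx,
\]
so that $\lp(t)$ has symbol $e^{-it\omega}$.
The letters $N$, $N_j$, $L$ denote elements of $2^\Z$.
The symbol of $P_N$ is $\psi(\xi/N)$, where $\psi$ is smooth, real, even, supported in $\frac12 \le |\xi| \le 2$, and $\sum_N \psi(\xi/N)=1$ for $\xi \ne 0$.
We write $u_N := P_Nu$.
Time norms are taken over $[0,\infty)$.
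For sequences on $2^\Z$ we write $(\Gamma * X)_N := \sum_L \Gamma(N/L)X_L$, and we set $\Gamma_{\beta,\gamma}(z) := \min(z^\beta, z^{-\gamma})$.
The Hardy--Littlewood maximal operator is denoted by $\M$.

\section{Multilinear estimates} \label{S:multi}

\subsection{Function spaces}

For $v \in C([0,\infty);L^2)$, let
\[
\|v\|_S := \|v(0)\|_{L^2} + \|\Lc v\|_{L^1_tL^2_x}.
\]
For $2 \le p<\infty$ we define
\[
a_N(u) := N^{-\frac12}\|u_N\|_S, \qquad
d^p_N(u) := \sup_{t \ge 0} N^{-1+\frac1p} \lr{tN^m}^{\frac12-\frac1p} \|u_N(t)\|_{L^p},
\]
and $c_N(u) := a_N(u) + d_N^8(u)$.
Let $Z$ be the Banach space of real $u \in C([0,\infty);H^{-1})$ with
\[
\|u\|_Z := \sup_N c_N(u) < \infty.
\]
The norm is invariant under \eqref{scaling} for dyadic $\lambda$, and $\|u_\lambda\|_Z \sim \|u\|_Z$ uniformly for all $\lambda>0$.
Note that $\|u_N(t)\|_{H^{-1}} \lesssim N^{1/2}\lr{N}^{-1}a_N(u)$, and that $N^{1/2}\lr N^{-1}$ is summable.

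H\"older's inequality for $q \le p$ and Bernstein's inequality for $q \ge p$ give
\begin{equation} \label{Lq}
\|u_N(t)\|_{L^q} \lesssim \big( a_N(u)+d_N^p(u) \big) N^{1-\frac1q} \lr{tN^m}^{-\min(\frac12-\frac1q,\,\frac12-\frac1p)}, \qquad 2 \le q \le \infty.
\end{equation}
In particular, $c_N \lesssim a_N + d^p_N$ for $p \ge 8$, and
\begin{equation} \label{Lq8}
\|u_N(t)\|_{L^q} \lesssim c_N(u) N^{1-\frac1q} \lr{tN^m}^{-\theta(q)}, \qquad \theta(q) := \min \big( \tfrac12-\tfrac1q, \tfrac38 \big).
\end{equation}
We often use the elementary bound
\begin{equation} \label{sum}
\sum_N N^\beta \lr{tN^m}^{-\theta} \lesssim_{\beta,\theta} t^{-\frac\beta m}, \qquad 0<\beta<m\theta.
\end{equation}
Since $m\theta(q) > 1-\frac1q$ for $q>\frac{2(m-1)}{m-2}$, it follows that
\begin{equation} \label{Zdecay}
\sum_N \|u_N(t)\|_{L^q} \lesssim_q t^{-\frac1m(1-\frac1q)} \|u\|_Z, \qquad \tfrac{2(m-1)}{m-2} < q \le \infty.
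\end{equation}
We may take $q=m$.
Hence, for $v_1,\dots,v_m \in Z$, the dyadic expansion of $F=v_1\cdots v_m$ converges absolutely in $L^1([0,T]\times\R)$ for every $T$, and
\[
\I(F)(t) := \int_0^t \lp(t-s)\dx F(s)\,ds
\]
is well defined in $H^{-2}$.
By a solution of \eqref{eq} we mean an element of $Z$ with $u = \lp(t)u_0 + \I(u^m)$.

Suppose that $\wh f$ is supported in $N/2 \le |\xi| \le 2N$.
Van der Corput's lemma and interpolation with the $L^2$ bound give
\begin{equation} \label{disp}
\|\lp(t)f\|_{L^p} \lesssim N^{1-\frac2p} \lr{tN^m}^{-(\frac12-\frac1p)} \|f\|_{L^{p'}}, \qquad 2 \le p \le \infty.
\end{equation}
By Bernstein's inequality, therefore,
\begin{equation} \label{free}
a_N(\lp(t)u_0) + d_N^p(\lp(t)u_0) \lesssim \|P_Nu_0\|_{L^1}.
\end{equation}
We also need the following standard estimates.

\begin{lem} \label{lem:str}
For $4 \le q \le \infty$ and $L \le N/8$,
\begin{align}
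\|u_N\|_{L^q_tL^\infty_x} &\lesssim N^{1-\frac mq} a_N(u), \label{str} \\
\|u_N v_L\|_{L^2_{t,x}} &\lesssim N^{-\frac{m-2}2} L^{\frac12} a_N(u) a_L(v). \label{bil}
\end{align}
\end{lem}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, it is enough to consider free solutions.
For $q=4$, \eqref{str} follows from \eqref{disp}, the $TT^*$ argument, and the Hardy--Littlewood--Sobolev inequality.
The case $q=\infty$ is Bernstein's inequality, and the other cases follow by interpolation.

For \eqref{bil}, consider the map $(\xi_1,\xi_2) \mapsto (\xi_1+\xi_2, \omega(\xi_1)+\omega(\xi_2))$ on the set where $N/2 \le |\xi_1| \le 2N$ and $|\xi_2| \le N/4$.
It is injective for each sign of $\xi_1$, and its Jacobian has size $|\xi_1|^{m-1}-|\xi_2|^{m-1} \sim N^{m-1}$.
A change of variables and Plancherel's theorem bound the $L^2_{t,x}$ norm of the product by $N^{-(m-1)/2}$ times the $L^2$ norms of the data.
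\end{proof}

\subsection{Estimates for the Duhamel term}

\begin{lem} \label{lem:prod}
Let $v_1,\dots,v_m \in Z$, $N_1 \ge \dots \ge N_m$, and $F := \prod_j P_{N_j}v_j$.
For $8 \le p<\infty$ and $\kappa := \frac1{2mp}$,
\begin{equation} \label{prod1}
\big\| \lr{tN_1^m}^{\frac12+\kappa} F \big\|_{L^2_tL^{p'}_x} \lesssim_p N_1^{\frac m2-\frac1{p'}} \Big( \frac{N_m}{N_1} \Big)^{\frac1{2p}} \prod_j c_{N_j}(v_j).
\end{equation}
Moreover, for every index $i$,
\begin{equation} \label{prod2}
\|F\|_{L^1_tL^{3/2}_x} \lesssim N_1^{-\frac23} \Big( \frac{N_m}{N_1} \Big)^{\frac13} a_{N_i}(v_i) \prod_{j \ne i} c_{N_j}(v_j).
\end{equation}
\end{lem}

\begin{proof}
By scaling we may assume $N_1=1$.
We omit the factors $a_{N_j}(v_j)$ and $c_{N_j}(v_j)$ from the estimates below.

First, let $N_m \ge 1/4$.
We have
\[
m\theta(mp') = \min\big( \tfrac m2-\tfrac1{p'}, \tfrac{3m}8 \big) \ge 1+\tfrac1p .
\]
Placing every factor in $L^{mp'}_x$ and using \eqref{Lq8}, we get $\|F(t)\|_{L^{p'}} \lesssim \lr t^{-1-1/p}$.
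This proves \eqref{prod1}, since $\kappa<1/p$.
For \eqref{prod2}, we place the $i$th factor in $L^2_x$, which only requires $a_{N_i}(v_i)$, and the others in $L^{6(m-1)}_x$.
This gives $\|F(t)\|_{L^{3/2}} \lesssim \lr t^{-3(m-1)/8}$, which is integrable.

Second, let $N_m \le 1/8$.
By \eqref{bil},
\begin{equation} \label{ends}
\|P_{N_1}v_1 \cdot P_{N_m}v_m\|_{L^2_{t,x}} \lesssim N_m^{\frac12},
\end{equation}
and this only requires $a_{N_1}(v_1)$ and $a_{N_m}(v_m)$.
Let $F_0$ be the product of the remaining $m-2$ factors.
Define $r$ and $\beta$ by $\frac{m-2}r = \frac12-\frac1p$ and $(m-2)\beta = \frac12+\kappa$.
Then $\beta \le \theta(r)$, because
\[
(m-2)\theta(r) = \min \big( \tfrac{m-3}2+\tfrac1p, \tfrac{3(m-2)}8 \big) \ge \tfrac12+\tfrac1p.
\]
Since $\lr{tN_j^m} \ge N_j^m\lr t$, the bound \eqref{Lq8} yields
\[
\|P_{N_j}v_j(t)\|_{L^r} \lesssim N_j^{\gamma}\lr t^{-\beta}, \qquad \gamma := 1-\tfrac1r-m\beta.
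\]
Here $(m-2)\gamma = \frac{m-4}2 - \frac12 + \frac1{2p} \ge -\frac12+\frac1{2p}$.
As $N_m \le N_j \le 1$, we obtain
\[
\sup_t\, \lr t^{\frac12+\kappa} \|F_0(t)\|_{L^{r/(m-2)}} \lesssim N_m^{-\frac12+\frac1{2p}}.
\]
Together with \eqref{ends}, this proves \eqref{prod1}.

For \eqref{prod2}, choose $l \in \{2,\dots,m-1\}$, taking $l=i$ if $i$ lies in this set.
Put $q := 2(m-2)$, so that $q \ge m \ge 4$.
By \eqref{str}, the $l$th factor is $O(1)$ in $L^q_tL^\infty_x$, and this only requires $a_{N_l}(v_l)$.
We place the other $m-3$ factors of $F_0$ in $L^q_tL^r_x$, where now $r := 6(m-3)$.
Since $\theta(r) \ge \frac13 > \frac1q$, \eqref{Lq8} bounds each of them by $N_j^{1-\frac1r-\frac mq} \le N_m^{-\frac1r}$.
Hence $\|F_0\|_{L^2_tL^6_x} \lesssim N_m^{-1/6}$, and \eqref{ends} completes the proof.
\end{proof}

\begin{prop} \label{prop:duh}
Let $v_1,\dots,v_m \in Z$, $\I := \I(v_1\cdots v_m)$, and $\Pi := \prod_{j \ge 2}\|v_j\|_Z$.
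For $8 \le p<\infty$,
\begin{align}
a_N(\I) + d_N^p(\I) &\lesssim_p \Pi\, \big( \Gamma_{\frac1{p'},\frac1{4p}} * c(v_1) \big)_N, \label{duh1} \\
a_N(\I) &\lesssim \Pi\, \big( \Gamma_{\frac23,\frac16} * a(v_1) \big)_N. \label{duh2}
\end{align}
In addition, for $v \in Z$,
\begin{equation} \label{duh3}
a_N(\I(v^m)) \lesssim \|v\|_Z^{m-1} \sum_{L \ge N/(4m)} \Big( \frac NL \Big)^{\frac23} a_L(v).
\end{equation}
\end{prop}

\begin{proof}
Let $F$ be one term of the dyadic expansion of the product, with largest and smallest frequencies $N_{\max}$ and $N_{\min}$.
Then $P_NF=0$ unless $N \le 4mN_{\max}$.
Bernstein's inequality gives
\begin{equation} \label{aN}
a_N(\I(F)) \lesssim N^{\frac1r}\|F\|_{L^1_tL^r_x}, \qquad 1 \le r \le 2.
\end{equation}
Put $\theta := \frac12-\frac1p<\frac12$.
We split the next integral at $s=t/2$ and apply the Cauchy--Schwarz inequality on $[t/2,t]$:
\[
\int_0^t \lr{(t-s)N^m}^{-\theta}\|F(s)\|_{L^{p'}}\,ds
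\lesssim_p \lr{tN^m}^{-\theta} \Big( \|F\|_{L^1_tL^{p'}_x} + \|s^{\frac12}F\|_{L^2_sL^{p'}_x} \Big).
\]
Both norms on the right are at most $C_pN_{\max}^{-m/2}$ times the left-hand side of \eqref{prod1}.
Thus \eqref{disp}, \eqref{aN}, and \eqref{prod1} imply
\[
a_N(\I(F)) + d^p_N(\I(F)) \lesssim_p \Big( \frac N{N_{\max}} \Big)^{\frac1{p'}} \Big( \frac{N_{\min}}{N_{\max}} \Big)^{\frac1{2p}} c_L(v_1)\,\Pi,
\]
where $L$ is the frequency of the factor $v_1$.
For given $L$, $N_{\max}$, and $N_{\min}$, there are at most $(1+\log_2(N_{\max}/N_{\min}))^{m-1}$ such terms.
Summing first over $N_{\min} \le L$ and then over $N_{\max}$, we see that the coefficient of $c_L(v_1)\Pi$ is bounded by a multiple of
\[
\sum_{N_{\max} \ge \max(L,\,N/(4m))} \Big( \frac N{N_{\max}} \Big)^{\frac1{p'}} \Big( \frac L{N_{\max}} \Big)^{\frac1{4p}}
\lesssim_p \Gamma_{\frac1{p'},\frac1{4p}} \Big( \frac NL \Big).
\]
This proves \eqref{duh1}.
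The same summation, based on \eqref{aN} with $r=3/2$ and on \eqref{prod2}, proves \eqref{duh2}.
For \eqref{duh3}, we let $i$ in \eqref{prod2} be the index of the largest frequency.
\end{proof}

\section{Stability estimates} \label{S:stab}

By \eqref{duh1} with $p=8$, we have $\|\I(v_1\cdots v_m)\|_Z \lesssim \prod_j\|v_j\|_Z$.
Fix a small $r_0>0$.
By \eqref{free} and the contraction principle, if $\|u_0\|_\B \le \eps \le \eps_0 \ll r_0$, then \eqref{eq} has exactly one solution with $\|u\|_Z \le r_0$.
Another application of \eqref{duh1} shows that
\begin{equation} \label{size}
\|u\|_Z \lesssim \eps, \qquad \sup_N d^p_N(u) \lesssim_p \eps \quad \text{for every } 8 \le p<\infty.
\end{equation}
We take $\eps_0$ so small that $\|u_\lambda\|_Z \le r_0$ for all $\lambda>0$.

\begin{prop} \label{prop:stab}
Let $u$ and $\wt u$ be solutions with data in $\B$ and with $\|u\|_Z, \|\wt u\|_Z \le r_0$.
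Put $w := u-\wt u$ and $w_0 := w(0)$.
If $r_0$ is small enough, the following hold.
\begin{enumerate}
\item[(i)] There is a fixed nonnegative $\Gamma^* \in \ell^1(2^\Z)$ such that
\[
c_N(w) \lesssim \sum_L \Gamma^*(N/L)\|P_Lw_0\|_{L^1}.
\]
\item[(ii)] Let $0<\sigma<1$ and $p := \frac8{1-\sigma}$.
If $\|u\|_Z$ and $\|\wt u\|_Z$ are sufficiently small, depending on $\sigma$, then
\[
\sup_N N^{-\sigma}\big( a_N(w)+d^p_N(w) \big) \lesssim_\sigma \sup_N N^{-\sigma}\|P_Nw_0\|_{L^1}.
\]
\item[(iii)] $\sup_{t \ge 0}\|w(t)\|_{\dot H^{-1}} \lesssim \|w_0\|_{\dot H^{-1}}$.
\item[(iv)] $\sum_N N^{2s}\|u_N\|_S^2 \lesssim \|u_0\|_{\dot H^s}^2$ for $0 \le s \le 2$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that nonnegative sequences satisfy $X \le Y + \Gamma*X$, where $X$ is bounded and $\|\Gamma\|_{\ell^1} \le \frac12$.
Iteration gives $X \le \Gamma^* * Y$, where $\Gamma^*$ is the sum of all convolution powers of $\Gamma$, including the identity.
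If also $\|z^{-\sigma}\Gamma(z)\|_{\ell^1} \le \frac12$ for some $\sigma \in \R$, then Young's inequality gives
\begin{equation} \label{absorb}
\|N^{-\sigma}X_N\|_{\ell^r} \le 2\|N^{-\sigma}Y_N\|_{\ell^r}, \qquad 1 \le r \le \infty.
\end{equation}
Note that $z^{-\sigma}\Gamma_{\beta,\gamma}(z)$ is summable when $-\gamma<\sigma<\beta$.

We have
\[
w = \lp(t)w_0 + \sum_{j=0}^{m-1}\I(w\,u^j\wt u^{\,m-1-j}).
\]
Part (i) follows from \eqref{free} and \eqref{duh1} with $p=8$, taking $X=c(w)$.
In (ii) we have $\sigma<1/p'$, so \eqref{duh1} and \eqref{absorb} with $r=\infty$ bound $N^{-\sigma}c_N(w)$.
Inserting this bound into \eqref{duh1} gives the bound for $d_N^p(w)$.

For (iii) we use \eqref{duh2} and \eqref{absorb} with $X=a(w)$, $Y_N = N^{-1/2}\|P_Nw_0\|_{L^2}$, $\sigma=\frac12<\frac23$, and $r=2$.
This suffices because $\|w_N(t)\|_{\dot H^{-1}} \lesssim N^{-1/2}a_N(w)$.
For (iv) we use \eqref{duh3} and \eqref{absorb} with $X=a(u)$, $\sigma=-\frac12-s$, and $r=2$.
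\end{proof}

\begin{rmk} \label{rmk:classical}
If $u_0 \in H^2$, then $u \in C([0,\infty);H^2)$ by (iv).
In this class solutions are unique, by the usual $L^2$ energy estimate for differences.
For general $u_0$ with $\|u_0\|_\B \le \eps_0$, let $u_0^{(n)} \in H^2$ be its convolutions with a standard nonnegative mollifier.
Then $\|u_0^{(n)}\|_\B \le \|u_0\|_\B$, and $\|P_L(u_0^{(n)}-u_0)\|_{L^1} \to 0$ for every $L$.
By (i) and dominated convergence, the corresponding classical solutions converge to $u$ in $H^{-1}$, uniformly in $t \ge 0$.
\end{rmk}

\section{Decay estimates} \label{S:decay}

This section is purely linear.
Estimates of the same kind appear in \cite[\S2]{GPR16} and \cite[\S\S3--4]{Oka}.
We include a direct proof of the version we need.

\begin{lem} \label{lem:sp}
Let $f \in H^1_{\rm loc}(\R)$ satisfy $f(-\xi) = \overline{f(\xi)}$ and $|f(0)|+\|f'\|_{L^2} \le 1$.
Let $v := \F^{-1}[e^{-i\omega}f]$.
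For $y \in \R$, put $\eta := \max(1,|y|)^{\frac1{m-1}}$ and $\nu := \eta^{-\frac{m-2}2}$.
Then $v \in C^{m-2}(\R)$, and there is $\Theta \ge 0$ with $\|\Theta\|_{L^2} \lesssim 1$ such that, for $0 \le k \le m-2$,
\begin{equation} \label{sp1}
|v^{(k)}(y)| \lesssim \eta^{k+1-m}\min\big( \eta^{\frac12},\Theta(y) \big) \qquad \text{if } y \le 1,
\end{equation}
and
\begin{equation} \label{sp2}
\Big| v^{(k)}(y) - \frac{2\nu}{\sqrt{m-1}}\Re\big\{ (i\eta)^kf(\eta)e^{i\phi(y)} \big\} \Big| \lesssim \eta^k\nu\min\big( \nu^{\frac12},\Theta(y) \big) \qquad \text{if } y \ge 1.
\end{equation}
\end{lem}

\begin{proof}
Put $h := \F^{-1}[e^{-i\omega}f']$ and
\[
\Theta(y) := \M h(y) + \lr y^{-1} + \mathbf 1_{y \ge 1}\,\nu\,\M(f')(\eta).
\]
Since $dy = (m-1)\nu^{-2}d\eta$ for $y \ge 1$, the maximal theorem gives $\|\Theta\|_{L^2} \lesssim 1$.

Fix $y$ and let $\Psi(\xi) := y\xi-\omega(\xi)$.
We call $b \in C^2$ a bump of scale $\ell$ if it is supported in an interval $I$ of length $O(\ell)$ and $|b^{(j)}| \lesssim \ell^{-j}$ for $j \le 2$.
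In this case $|\F^{-1}b(x)| \lesssim \ell\lr{\ell x}^{-2}$, so that
\[
\Big| \int e^{i\Psi}f'b\,d\xi \Big| \sim |(\F^{-1}b * h)(y)| \lesssim \min\big( \ell^{\frac12},\M h(y) \big).
\]
Suppose that $|\Psi'| \gtrsim \mu$, $|\Psi''| \lesssim \mu\ell^{-1}$, and $|\Psi'''| \lesssim \mu\ell^{-2}$ on $\supp b$.
Then $b_1 := \mu b/\Psi'$ is again a bump of scale $\ell$.
For any constant $c$,
\[
\int e^{i\Psi}(f-c)b\,d\xi = \frac i\mu\int e^{i\Psi}f'b_1\,d\xi + \frac i\mu\int e^{i\Psi}(f-c)b_1'\,d\xi.
\]
Integrating by parts once more in the last term, we find
\begin{equation} \label{ibp}
\Big| \int e^{i\Psi}(f-c)b\,d\xi \Big|
\lesssim \frac{\min(\ell^{1/2},\M h(y))}{\mu} + \frac1{\mu^2\ell}\Big( \int_I|f'| + \sup_I|f-c| \Big).
\end{equation}

We apply this to the integral $v^{(k)}(y) = (2\pi)^{-1/2}\int e^{i\Psi}(i\xi)^kf\,d\xi$.
Take a real $\chi \in C_c^\infty((\frac12,\frac32))$ which equals $1$ near $1$.
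If $y \ge 1$, we first remove the two pieces with cutoffs $\chi(\pm\xi/\eta)$.
In all cases, we split what remains by bumps of scale $\ell=2^j\eta$, $j \ge 0$.
They are supported in $|\xi| \le 4\eta$ for $j=0$, and in $\ell \le |\xi| \le 4\ell$ for $j \ge 1$.

If $|y| \le 1$, the piece with $j=0$ is $O(1)$.
Every other piece satisfies the hypotheses of \eqref{ibp} with $\mu=\ell^{m-1}$.
We take $c=0$ and $I=[-4\ell,4\ell]$, so that $\int_I|f'|+\sup_I|f| \lesssim \ell^{1/2}$.
Since $k \le m-2$, the sum of these pieces is bounded by a multiple of
\[
\sum_{\ell \ge \eta} \ell^k\Big( \ell^{1-m}\min\big( \ell^{\frac12},\M h(y) \big) + \ell^{\frac32-2m} \Big)
\lesssim \eta^{k+1-m}\min\big( \eta^{\frac12},\Theta(y) \big).
\]
The same bound shows that the high-frequency tail of the integral tends to zero locally uniformly in $y$, so $v \in C^{m-2}$.
This proves \eqref{sp1}.
For $y \ge 1$ the bound is acceptable in \eqref{sp2}, since $\eta^{1-m} \le \nu$ and $\eta^{\frac32-m} \le \nu^{\frac32}$.

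The two removed pieces are complex conjugates, so we consider the one with $\chi(\xi/\eta)$.
We write $f = f(\eta)+(f-f(\eta))$.
The stationary phase formula, with large parameter $\eta^m$, gives
\[
\frac1{\sqrt{2\pi}}\int e^{i\Psi}(i\xi)^k\chi(\xi/\eta)\,d\xi = \frac{\nu}{\sqrt{m-1}}(i\eta)^ke^{i\phi(y)} + O(\eta^{k-m}\nu).
\]
The error is acceptable, because $|f(\eta)|\eta^{-m} \lesssim \eta^{\frac12-m} \le \min(\nu^{1/2},y^{-1})$.

For the term with $f-f(\eta)$, we split $\chi(\xi/\eta)$ into a bump supported in $|\xi-\eta| \lesssim \nu$ and bumps of scale $\ell$ supported in $|\xi-\eta| \sim \ell$, where $\ell=2^j\nu \lesssim \eta$ and $j \ge 1$.
On an interval $I$ of length $O(\ell)$ centered at $\eta$,
\[
\int_I|f'| + \sup_I|f-f(\eta)| \lesssim \min\big( \ell^{\frac12},\ell\,\M(f')(\eta) \big).
\]
Thus the first bump contributes $O(\eta^k\nu\min(\nu^{1/2},\Theta(y)))$.
To the others we apply \eqref{ibp} with $c=f(\eta)$ and $\mu=\ell\nu^{-2}$.
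Their total contribution is at most a multiple of
\[
\eta^k\sum_{\ell \ge \nu}\Big( \frac{\nu^2}{\ell}\min\big( \ell^{\frac12},\M h(y) \big) + \frac{\nu^4}{\ell^3}\min\big( \ell^{\frac12},\ell\,\M(f')(\eta) \big) \Big)
\lesssim \eta^k\nu\min\big( \nu^{\frac12},\Theta(y) \big). \qedhere
\]
\end{proof}

We now restore the time variable.
Set
\[
\|f\|_{(t)} := |f(0)| + t^{-\frac1{2m}}\|f'\|_{L^2}.
\]

\begin{cor} \label{cor:lin}
Let $f \in H^1_{\rm loc}(\R)$ satisfy $f(-\xi)=\overline{f(\xi)}$ and $\|f\|_{(t)}<\infty$.
Let $v := \lp(t)\F^{-1}f$ and $y=t^{-1/m}x$.
For $0 \le k \le m-2$,
\begin{align}
\|v\|_- + \|v-\osc[f]\|_+ &\lesssim \|f\|_{(t)}, \label{lin1} \\
|\dx^kv(x)| &\lesssim t^{-\frac{k+1}m}\lr y^{\frac k{m-1}-\frac{m-2}{2(m-1)}}\big( \|f\|_{(t)}+\|f\|_{L^\infty} \big), \label{lin2} \\
\big\| \lr y^{-\frac{k+1}{m-1}}\dx^kv \big\|_{L^2_x} &\lesssim t^{-\frac{2k+1}{2m}}\|f\|_{(t)}. \label{lin3}
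\end{align}
Moreover, $\|\osc[h]\|_+ \lesssim \|h\|_\wedge$ for every $h$.
Finally, if $v_j = \lp(t)\F^{-1}f_j$ with $f_j$ as above, then
\begin{equation} \label{leib}
\|\dx^k(v_1\cdots v_m)\|_{L^2} \lesssim t^{-1-\frac km+\frac1{2m}}\|f_1\|_{(t)}\prod_{j \ge 2}\big( \|f_j\|_{(t)}+\|f_j\|_{L^\infty} \big).
\end{equation}
\end{cor}

\begin{proof}
By scaling we may assume $t=1$.
The bounds \eqref{lin1} and \eqref{lin2} are immediate from Lemma \ref{lem:sp}.
For \eqref{lin3} we use, in addition, Hardy's inequality:
\[
\|\nu\eta^{-1}f(\eta)\|_{L^2(y \ge 1)} \sim \|\xi^{-1}f\|_{L^2(1,\infty)} \lesssim \|f\|_{(1)}.
\]
The same change of variables gives the bound for $\osc[h]$, since $\frac{m-2}2 \le m-3$.
For \eqref{leib} we apply the Leibniz rule, with \eqref{lin3} for $v_1$ and \eqref{lin2} for the other factors.
The remaining weight is $\lr y^{\frac{k+1}{m-1}-\frac{m-2}2}$, which is bounded because $k \le m-2$ and $m \ge 4$.
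\end{proof}

\section{Proof of the main theorems} \label{S:proof}

Let $u$ be the solution from \S\ref{S:stab}, and put $f(t,\xi) := e^{it\omega(\xi)}\wh u(t,\xi)$.
Then
\begin{equation} \label{profile}
f(t,\xi) = \wh{u_0}(\xi) + i\xi\int_0^t e^{is\omega(\xi)}\wh{u^m}(s,\xi)\,ds.
\end{equation}
Since $u^m \in L^1([0,t]\times\R)$, the last term is continuous in $\xi$ and vanishes at $\xi=0$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (i) follows from \eqref{size}, \eqref{Lq}, and \eqref{sum} with $p$ large.
Indeed, the condition on $\alpha$ and $q$ says exactly that $1+\alpha-\frac1q<m(\frac12-\frac1q)$.

Each $\lp(-t)u_N(t)$ converges in $L^2$, because $\Lc u_N \in L^1_tL^2_x$.
Dominated convergence in $N$ gives (ii).
When $u_0 \in L^2$, the domination comes from Proposition \ref{prop:stab}(iv) with $s=0$.

Now let $u_0$ be a finite measure of mass $M$.
The kernel of $P_N$ is an $L^1$-normalized dilate of a Schwartz function.
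Hence
\begin{equation} \label{low}
\|P_N(u_0-M\delta_0)\|_{L^1} \lesssim \int\min(1,N|x|)\,d|u_0|(x),
\end{equation}
and the right-hand side tends to zero as $N \to 0$.
It follows that $\|M\delta_0\|_\B = \lim_{N\to0}\|P_Nu_0\|_{L^1} \le \eps$.
Thus $\self$ exists, and $\|\self\|_Z \lesssim |M| \lesssim \eps$.
All the solutions $\self_\lambda$ have the same datum, so they coincide by uniqueness.
Therefore $\self(t,x) = t^{-1/m}Q(t^{-1/m}x)$ with $Q := \self(1)$.

Let $\Phi := e^{i\omega}\wh Q$, so that $e^{it\omega}\wh\self(t,\xi) = \Phi(t^{1/m}\xi)$.
We write \eqref{profile} for $\self$ at $t=1$ and substitute $\zeta=s^{1/m}\xi$.
This gives
\begin{equation} \label{Phi}
\Phi(\xi) = \frac M{\sqrt{2\pi}} + im\int_0^\xi e^{i\omega(\zeta)}\wh{Q^m}(\zeta)\,d\zeta.
\end{equation}
The derivative of \eqref{Phi} is the Fourier transform of \eqref{ode}, up to a unimodular factor.

Put $w := u-\self$.
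By \eqref{low} and Proposition \ref{prop:stab}(i), the sequence $c_N(w)$ is bounded and tends to zero as $N \to 0$.
For $q>\frac{2(m-1)}{m-2}$, \eqref{Lq8} yields
\[
t^{\frac1m(1-\frac1q)}\|w(t)\|_{L^q} \lesssim \sum_N c_N(w)\,(t^{\frac1m}N)^{1-\frac1q}\lr{tN^m}^{-\theta(q)}.
\]
Since $m\theta(q)>1-\frac1q$, the sum tends to zero as $t \to \infty$.
This proves (iii).

For (iv), the right-hand side of \eqref{low} equals
\[
N\int_0^{1/N}|u_0|(\{|x|>R\})\,dR \le \frac{K_\sigma N^\sigma}{1-\sigma}.
\]
Proposition \ref{prop:stab}(ii) and \eqref{Lq} give
\[
\|w_N(t)\|_{L^\infty} \lesssim_\sigma K_\sigma N^{1+\sigma}\lr{tN^m}^{-(\frac12-\frac1p)}, \qquad p=\tfrac8{1-\sigma}.
\]
As $m(\frac12-\frac1p) \ge \frac{3+\sigma}2>1+\sigma$, we conclude by \eqref{sum}.
\end{proof}

We may assume from the outset that $\eps_0 \le \eps_{1/2}$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $E_0 := \|u_0\|_{\Sigma^0}$.
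By the Cauchy--Schwarz inequality, $|M|+K_{1/2} \lesssim E_0$.

First, we treat the self-similar solution.
By \eqref{Zdecay} and \eqref{Phi}, $\|\Phi'\|_{L^2} = m\|Q^m\|_{L^2} \lesssim |M|^m$.
For $N \ge 1$, let $Q_< := \sum_{L<N/(4m)}P_LQ$.
Then $P_N(Q_<^m)=0$, and \eqref{Lq8} gives $\|Q-Q_<\|_{L^8} \lesssim |M|N^{-5/8}$.
Placing the other factors of $Q^m-Q_<^m$ in $L^{8(m-1)/3}$, we obtain
\[
\|P_N(Q^m)\|_{L^2} \lesssim |M|^mN^{-\frac58}.
\]
Hence $\|\Phi'\|_{L^1} \lesssim |M|^m$.
In particular, $\|\Phi\|_{L^\infty} \lesssim |M|$, and the limit
\[
A := \lim_{\xi\to+\infty}\Phi(\xi) = M/\sqrt{2\pi}+O(|M|^m)
\]
exists.
Now \eqref{leib} at $t=1$ gives $\|\lr\xi^{m-2}\Phi'\|_{L^2} \lesssim |M|^m$.
Since $A-\Phi(\xi) = \int_\xi^\infty\Phi'$, the inequalities of Hardy and Cauchy--Schwarz yield
\[
\|\Phi(t^{\frac1m}\cdot)-A\|_\wedge \lesssim |M|^m.
\]
This bound and Corollary \ref{cor:lin} prove \eqref{expself}.

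Second, we bound $\J w$.
Let
\[
g(t,\xi) := e^{it\omega}\wh w(t,\xi) = f(t,\xi)-\Phi(t^{\frac1m}\xi).
\]
By \eqref{profile}, $g(t)$ is continuous and $g(t,0)=0$.
Theorem \ref{thm1}(iv) gives $\|w(t)\|_{L^\infty} \lesssim E_0t^{-3/(2m)}$ for all $t>0$.
Together with \eqref{Zdecay} for $q=2(m-1)$, this implies
\begin{equation} \label{dtg}
\|\xi^{-1}\dt g(t)\|_{L^2} = \|u(t)^m-\self(t)^m\|_{L^2} \lesssim E_0t^{-1}.
\end{equation}

Let $1<\lambda \le 2$.
The profile of $u_\lambda$ is $f(\lambda^mt,\xi/\lambda)$, while $\self_\lambda=\self$.
Proposition \ref{prop:stab}(iii), applied to $u_\lambda$ and $u$, therefore gives
\begin{align*}
\big\| \xi^{-1}\big( g(\lambda^mt,\xi/\lambda)-g(t,\xi) \big) \big\|_{L^2}
&\lesssim \big\| \xi^{-1}\big( \wh{u_0}(\xi/\lambda)-\wh{u_0}(\xi) \big) \big\|_{L^2} \\
&= \Big\| \int_{1/\lambda}^1\wh{u_0}'(s\xi)\,ds \Big\|_{L^2} \lesssim (\lambda-1)E_0.
\end{align*}
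Integrating \eqref{dtg} over $[t,\lambda^mt]$, we deduce that
\[
\big\| \xi^{-1}\big( g(t,\xi/\lambda)-g(t,\xi) \big) \big\|_{L^2} \lesssim (\lambda-1)E_0.
\]
After division by $\lambda-1$, the function inside the norm tends to $-\partial_\xi g$ in $\mathcal D'(\R\setminus\{0\})$ as $\lambda \to 1$.
Since $g(t)$ is continuous at the origin, it belongs to $H^1_{\rm loc}(\R)$, and
\begin{equation} \label{Jw}
\|\J w(t)\|_{L^2} = \|\partial_\xi g(t)\|_{L^2} \lesssim E_0 \qquad \text{for all } t>0.
\end{equation}

By Proposition \ref{prop:stab}(iv), $\|f(t)\|_{L^2} \lesssim E_0$.
As $\Phi$ is bounded, the $H^1$ norm of $g(t)$ on every unit interval is $O(E_0)$.
For $t \ge 1$ we thus have
\begin{equation} \label{fg}
\|g(t)\|_{L^\infty} + \|f(t)\|_{L^\infty} + \|f(t)\|_{(t)} \lesssim E_0, \qquad \|g(t)\|_{(t)} \lesssim E_0t^{-\frac1{2m}}.
\end{equation}
Now \eqref{ptwise} follows from \eqref{lin2}.
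The last bound in \eqref{global} follows from \eqref{lin3}, and the other two have already been proved.

Finally, we let $t \to \infty$.
We apply \eqref{leib} to $u^m-\self^m = \sum_j w\,u^j\self^{m-1-j}$ with $v_1=w$.
By \eqref{fg}, for $t \ge 1$ and $1 \le k \le m-2$,
\[
\|\xi^{k-1}\dt g(t)\|_{L^2} = \|\dx^k(u^m-\self^m)\|_{L^2} \lesssim E_0^m\,t^{-1-\frac km}.
\]
Integrating with $k=1$ and $k=m-2$, we find $G \in L^2_{\rm loc}$ such that
\[
\big\| \lr{t^{\frac1m}\xi}^{m-3}(g(t)-G) \big\|_{L^2} \lesssim E_0^m\,t^{-\frac1m}.
\]
By \eqref{Jw}, $\|G'\|_{L^2} \lesssim E_0$.
For $\xi \ge 0$,
\[
|g(t,\xi)-G(\xi)|^2 \le 2\|g(t)-G\|_{L^2(\xi,\infty)}\|\partial_\xi(g(t)-G)\|_{L^2}
\lesssim E_0^{m+1}t^{-\frac1m}\lr{t^{\frac1m}\xi}^{-(m-3)}.
\]
Hence $G(0)=0$ and
\begin{equation} \label{gG}
\|g(t)-G\|_\wedge \lesssim E\,t^{-\frac1{2m}}.
\end{equation}
Set $W := A+G$ on $\R_+$.
Then $f(t,\xi) \to W(\xi)$ for $\xi>0$, so Fatou's lemma gives $\|W\|_{L^2} \lesssim E_0$.
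Thus $\|W\|_{H^1(\R_+)} \lesssim E$ and $W(0+)=A$.
The estimate \eqref{expw} follows from \eqref{fg}, \eqref{gG}, \eqref{lin1}, and the bound $\|\osc[g(t)-G]\|_+ \lesssim \|g(t)-G\|_\wedge$.
\end{proof}

\appendix

\section{Optimality of the rates} \label{A:opt}

We first show that the exponents in Theorem \ref{thm1}(iv) and in the $L^\infty$ bound of \eqref{global} cannot be increased.
Let $0<\sigma<1$, and let $\varphi \in C_c^\infty(\R)$ be real and nonzero, with mean zero.
For $\lambda \ge 1$ and small $\eps$, take
\[
u_0 := \eps\lambda^{-1-\sigma}\varphi(x/\lambda).
\]
Then $\self=0$, $K_\sigma \sim \eps$, and $\|u_0\|_\B \lesssim \eps\lambda^{-\sigma}$.
By \eqref{duh1} and \eqref{Zdecay},
\[
\|u(t)-\lp(t)u_0\|_{L^\infty} \lesssim (\eps\lambda^{-\sigma})^mt^{-\frac1m}.
\]
At $t=\lambda^m$ we have $\|\lp(t)u_0\|_{L^\infty} = \eps\lambda^{-1-\sigma}\|\lp(1)\varphi\|_{L^\infty}$.
Hence $\|u(t)\|_{L^\infty} \gtrsim \eps t^{-(1+\sigma)/m}$ at that time if $\lambda$ is large.
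When $\sigma=\frac12$, these data satisfy $\|u_0\|_{\Sigma^s} \lesssim_s \eps$ for every $s \ge 0$.
Extra regularity therefore does not improve the exponent $\frac3{2m}$.

Next, let $u_0$ be a small mass $M \ne 0$ placed at $x=1$.
Then $u(t,x)=\self(t,x-1)$.
Since $Q$ is $C^1$ and not constant, $\|u(t)-\self(t)\|_{L^\infty} \gtrsim t^{-2/m}$ for large $t$.
This rules out $\sigma>1$.

The last result rules out $\sigma=1$ when $m=4$.

\begin{prop}
Let $m=4$, and let $u_0$ be a nonzero Schwartz function with mean zero and $\|u_0\|_\B \le \eps_0$.
Then $\self=0$, and
\[
\liminf_{t\to\infty}\frac{t^{1/2}}{\log t}\|u(t)\|_{L^\infty}>0.
\]
\end{prop}

\begin{proof}
Constants may depend on $u_0$.
Here $A=0$, so $|W(\xi)| \lesssim \xi^{1/2}$.
By \eqref{expw} and \eqref{ptwise},
\begin{equation} \label{u4}
u(s,x)^4 \lesssim \min\big( s^{-\frac43}|x|^{-\frac23},\, s^{-\frac23}|x|^{-\frac43} \big), \qquad s \ge 1.
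\end{equation}
Since $u \in C([0,\infty);H^2)$, its $L^2$ norm is conserved.
The $L^2$ limit $u_+$ of $\lp(-s)u(s)$ is therefore nonzero.
Approximate $u_+$ in $L^2$ by a function $h$ with $\wh h \in C_c^\infty(\R\setminus\{0\})$, and note that $\|x\lp(s)h\|_{L^2} \lesssim \lr s$.
Chebyshev's inequality then gives $B, s_0 \ge 1$ such that $\int_{|x| \le Bs}u(s)^2dx \gtrsim 1$ for $s \ge s_0$.
By the Cauchy--Schwarz inequality,
\begin{equation} \label{lower}
\int_{|x| \le Bs}u(s,x)^4\,dx \gtrsim s^{-1}, \qquad s \ge s_0.
\end{equation}

Choose a real $\varphi$ with $\wh\varphi \in C_c^\infty(\R\setminus\{0\})$ and $\varphi'(0)=1$.
The functions $K(\tau,\cdot) := \lp(\tau)\varphi'$, $0 \le \tau \le 1$, form a bounded family of Schwartz functions.
There is $\delta \in (0,1)$ such that $K(\tau,z) \ge \frac12$ for $\tau, |z| \le \delta$.
Put $R := t^{1/4}$ and $\varphi_R := \varphi(\cdot/R)$.
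Duhamel's formula gives
\[
\int u(t)\,\lp(t)\varphi_R\,dx = \int u_0\varphi_R\,dx - \frac1R\int_0^t\!\!\int u(s,x)^4K\Big( \frac st,\frac xR \Big)\,dx\,ds.
\]
The left-hand side is $O(R\|u(t)\|_{L^\infty})$.
The first term on the right is $O(R^{-1})$, because $u_0$ has mean zero.

In the double integral, the region $s \le 1$ contributes $O(1)$.
So do the region $s \ge R$, by the first bound in \eqref{u4}, and the region $1 \le s \le R$, $|x| \ge \delta R$, by the second.
In the remaining region we have $K \ge \frac12$ for large $t$.
Integrating \eqref{lower} over $s_0 \le s \le \delta R/B$, we see that this region contributes at least $c\log t$ for some $c>0$.
Hence $R^2\|u(t)\|_{L^\infty} \gtrsim \log t$ for large $t$.
\end{proof}

\end{document}
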